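\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\chrom}{\chi_{\mathrm{g}}}
\newcommand{\connd}{\chi_{\mathrm{cg}}}
\newcommand{\grundy}{\Gamma_{\mathrm{g}}}

\begin{document}

\title[The vertex colouring game with a fixed palette]{The vertex colouring game is PSPACE-complete with three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the vertex colouring game, Maker and Breaker take turns to extend a proper partial colouring of a graph, and Maker wins if the colouring is completed.
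Bodlaender asked for the complexity of this game in 1991.
It was shown to be PSPACE-complete in 2020, by a reduction in which the palette grows with the input.
We determine the complexity for every fixed palette: the game is solvable in polynomial time with at most two colours, and is PSPACE-complete with $k$ colours for each $k\geq 3$.

We also prove that, for every $\varepsilon>0$, it is PSPACE-hard to distinguish $N$-vertex graphs of game chromatic number at most $4$ from those of game chromatic number at least $N^{1-\varepsilon}$.

Lastly, we show that neither the game Grundy number nor the connected game chromatic number is bounded by a function of the game chromatic number. This answers questions of Havet and Zhu and of Hollom.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{vertex colouring game} is specified by a finite graph $G$ and a palette of $k$ colours.
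Two players, Maker and Breaker, move alternately, and Maker begins.
A move gives an uncoloured vertex a colour which appears on none of its neighbours.
Maker wins if every vertex is eventually coloured, and Breaker wins otherwise.
The least $k$ for which Maker can force a win is the \emph{game chromatic number} $\chrom(G)$.
The game is due to Brams, and appeared in a column of Gardner \cite{gardner}. Its systematic study began with Bodlaender \cite{bodlaender}; see \cite{survey} for a survey.

Bodlaender's concern was computational complexity.
He treated the \emph{ordered} game, in which the vertices are coloured in a prescribed order, and proved that it is solvable in polynomial time with two colours and PSPACE-complete with any fixed number $k\geq3$ of colours.
He left the complexity of the unordered game as an open problem.
In 2020, Costa, Pessoa, Sampaio, and Soares \cite{costa} proved that the unordered game is PSPACE-complete when $k$ is part of the input, and Marcilon, Martins, and Sampaio \cite{marcilon} did the same for several variants.
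These reductions use cliques, and hence palettes, whose size grows with the instance.
They say nothing about the game with a constant number of colours, which is the setting of Brams's map-colouring problem and of much of the later literature.

\begin{question}
\label{question:fixed}
For a fixed integer $k$, how hard is it to decide who wins the vertex colouring game with $k$ colours?
\end{question}

We know of no earlier hardness result for any constant $k$.
Our first theorem shows that three colours are enough.

\begin{theorem}
\label{thm:three}
It is PSPACE-complete to decide whether Maker wins the vertex colouring game on a graph $G$ with three colours, and also to decide whether $\chrom(G)\leq3$.
Both statements hold even if $G$ is triangle-free and $2$-degenerate.
\end{theorem}

With one more colour we can prove much more: the game chromatic number is hard to approximate, even very roughly.

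\begin{theorem}
\label{thm:gap}
Fix $0<\varepsilon<1$.
Given a graph $G$ on $N$ vertices, it is PSPACE-hard to distinguish between the following two cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Maker wins on $G$ with $k$ colours for every $k\geq4$.
\item $\chrom(G)\geq N^{1-\varepsilon}$.
\end{enumerate}
This holds even if $G$ can be made bipartite by deleting one vertex.
\end{theorem}

Together with a short argument for two colours, these theorems answer Question~\ref{question:fixed} for all $k$.
There are two natural decision problems here, and whether they coincide is the monotonicity question of Zhu \cite{zhu}, studied by Hollom \cite{hollom}.
Our results cover both problems and do not depend on the answer to that question.

\begin{corollary}
\label{cor:dichotomy}
Fix $k$.
The problems of deciding whether Maker wins on $G$ with $k$ colours, and whether $\chrom(G)\leq k$, are both solvable in polynomial time if $k\leq 2$, and both PSPACE-complete if $k\geq3$.
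\end{corollary}

The idea behind Theorem~\ref{thm:gap} also settles two problems highlighted in \cite{hollom}.
The \emph{game Grundy number} $\grundy(G)$ of Havet and Zhu \cite{havet} is defined like $\chrom(G)$, except that each vertex must receive the least legal colour.
The \emph{connected game chromatic number} $\connd(G)$ of Charpentier, Hocquard, Sopena, and Zhu \cite{charpentier} is defined like $\chrom(G)$, except that the coloured vertices must always induce a connected graph.
It is known that $\chrom$ is not bounded by a function of $\grundy$ \cite{krawczyk}, nor by a function of $\connd$ \cite{charpentier}.
In the other direction, Havet and Zhu asked whether $\grundy(G)\leq\chrom(G)$ always holds.
Hollom found a graph with $\chrom(G)=4$ and $\connd(G)=5$, and asked whether $\connd$ is bounded by a function of $\chrom$.\footnote{The question displayed in \cite[Section 5]{hollom} has the two parameters interchanged. The text preceding it shows that this is the intended direction.}
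Both answers are negative.

\begin{theorem}
\label{thm:variants}
For every $n$ there is a connected graph $G$ with $\chrom(G)\leq 8$, $\grundy(G)>n$, and $\connd(G)>n$.
\end{theorem}

We borrow two ideas from earlier work.
As in \cite{costa,marcilon}, we reduce from a positional game, and encode a claimed element by giving a vertex the same colour as a distinguished vertex.
In Sections~\ref{sec:four} and~\ref{sec:variants} we use Breaker's well-known mirroring strategy on $K_{n,n}$ minus a perfect matching (see, for example, \cite{bohman}).

Section~\ref{sec:claiming} contains the part of the argument common to our two reductions.
Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, Theorem~\ref{thm:gap} and Corollary~\ref{cor:dichotomy} in Section~\ref{sec:four}, and Theorem~\ref{thm:variants} in Section~\ref{sec:variants}.

\section{The claiming game}
\label{sec:claiming}

A vertex \emph{sees} the colours which appear on its neighbours.
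An uncoloured vertex is \emph{dead} if it sees the whole palette, so Breaker wins precisely when some vertex dies.
A vertex is \emph{safe} if it is coloured, or is not dead and cannot die in any continuation of the game.
The colouring game lasts at most $|V(G)|$ moves, so all our decision problems lie in PSPACE and only hardness needs proof.

In the \emph{claiming game} on a hypergraph $H$, two players alternately claim unclaimed vertices.
The first player, Attacker, wins if he claims every vertex of some edge, and otherwise Defender wins.
This is the usual Maker-Breaker positional game, with the players renamed to avoid confusion.
Owning additional vertices never harms either player.
The only external result we need is the following sharpening of a theorem of Schaefer \cite{schaefer}.

\begin{theorem}[Rahman and Watson \cite{rahman}]
\label{thm:rw}
It is PSPACE-complete to determine the winner of the claiming game on a $6$-uniform hypergraph.
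\end{theorem}

Let $H$ be a $6$-uniform hypergraph with $r$ vertices and at least one edge, and let $H^*$ consist of three disjoint copies of $H$.
Both reductions build a graph $G$ from the following parts.
\begin{itemize}
\item An independent set consisting of a vertex $z$ and the vertices of $H^*$, which we call \emph{hubs}.
\item For each edge $e$ of $H^*$, a collection of $r+1$ disjoint copies of a \emph{gadget} $F_e$. The only outside neighbours of a gadget are $z$ and the hubs in $e$, and no vertex is adjacent to two hubs.
\item At most one isolated vertex, used to set the parity of $|V(G)|$.
\end{itemize}

\begin{lemma}
\label{lem:attacker}
Suppose that Attacker wins on $H$ and that there are at least two colours.
Then Breaker can either win, or reach a position in which it is his move and, for some edge $e$, the vertex $z$ and all hubs in $e$ have the same colour while some copy of $F_e$ is entirely uncoloured.
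\end{lemma}

\begin{proof}
If Maker does not begin by colouring $z$, then Breaker colours it and Maker moves again.
Call the colour of $z$ colour $1$.
Maker has made at most two moves, so one copy of $H$, together with its gadgets, is untouched.
Breaker follows Attacker's strategy in this copy, claiming hubs by giving them colour $1$.
If Maker colours an unclaimed hub or one of its neighbours, he regards that hub as claimed by Defender. He regards all her other moves as passes.
His moves are therefore legal, and he completes an edge $e$ within $r$ moves.
Maker's at most $r$ replies miss one of the $r+1$ copies of $F_e$.
\end{proof}

Suppose instead that Defender wins on $H$.
Then she wins on $H^*$ by treating the three copies separately.
In this case Maker will begin by giving $z$ colour $1$.
She regards the hubs of colour $1$ as Attacker's and all other coloured hubs as Defender's, and she obeys three rules.
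\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If Breaker gives a hub colour $1$ and some hub is still uncoloured, she gives colour $2$ to a hub which is a winning reply for Defender.
\item\label{H2} If Breaker colours a neighbour of an uncoloured hub, she gives that hub colour $2$ or $3$.
\item\label{H3} She never gives a hub colour $1$, and never colours a neighbour of an uncoloured hub.
\end{enumerate}

\begin{lemma}
\label{lem:defender}
With at least three colours, the moves required by \ref{H1} and \ref{H2} are available.
If Maker obeys the three rules, then no hub dies, and no edge of $H^*$ has all its hubs coloured $1$.
\end{lemma}

\begin{proof}
By induction, whenever Breaker is to move, no uncoloured hub sees any colour, and Defender wins the current position of the claiming game with Attacker to move.
\end{proof}

\section{The game with three colours}
\label{sec:three}

Throughout this section the palette is $\{1,2,3\}$.
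Every vertex of degree at most two is safe, and so is every vertex of degree three which has two neighbours of the same colour.

\begin{definition}
A \emph{square} consists of a $4$-cycle $mupv$, a vertex $g$ adjacent to $u$, and a vertex $s$ adjacent to $v$.
We call $g$ the \emph{contact} and $s$ the \emph{terminal}; together they are the \emph{ports} of the square.
The terminal is also adjacent to an outside vertex, the \emph{label} of the square.

A \emph{switch} with hub $h$ consists of an \emph{outer} square labelled by $h$, an \emph{inner} square labelled by $z$, and a \emph{link} $a$ adjacent to the vertex $m$ of each square; see Figure~\ref{fig:switch}.
A \emph{cell} with hub $h$ consists of two switches with hub $h$, together with an \emph{inner edge} joining the contacts of their inner squares.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
 vx/.style={circle,draw,fill=gray!25,minimum size=20pt,inner sep=0pt},
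 lb/.style={rectangle,draw,minimum size=18pt}]
\node[vx] (g) at (-0.2,0) {$g$};
\node[vx] (u) at (1,0) {$u$};
\node[vx] (m) at (2.2,0) {$m$};
\node[vx] (p) at (1,1.1) {$p$};
\node[vx] (v) at (2.2,1.1) {$v$};
\node[vx] (s) at (2.2,2.2) {$s$};
\node[lb] (h) at (1,2.2) {$h$};
\node[vx] (a) at (3.4,0) {$a$};
\node[vx] (m2) at (4.6,0) {$m'$};
\node[vx] (u2) at (5.8,0) {$u'$};
\node[vx] (g2) at (7,0) {$g'$};
\node[vx] (v2) at (4.6,1.1) {$v'$};
\node[vx] (p2) at (5.8,1.1) {$p'$};
\node[vx] (s2) at (4.6,2.2) {$s'$};
\node[lb] (z) at (5.8,2.2) {$z$};
\draw (g)--(u)--(m)--(a)--(m2)--(u2)--(g2);
\draw (u)--(p)--(v)--(m) (v)--(s)--(h);
\draw (u2)--(p2)--(v2)--(m2) (v2)--(s2)--(z);
\draw[dashed] (g)--(-1.2,0) (g2)--(8,0);
\end{tikzpicture}
\caption{A switch with hub $h$. It consists of the thirteen round vertices, and the dashed edges lead to the partners of its contacts.}
\label{fig:switch}
\end{figure}

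For each nonempty set $U$ of hubs we define a word $\omega(U)$.
Put $\omega(\{h\})=h$, and for $|U|\geq2$ let $\omega(U)$ be the concatenation, in any order, of the words $\omega(U\setminus\{h\})$ for $h\in U$.
This word has length $|U|!$, and its set of letters is $U$.

The gadget $F_e$ is a row of $6!$ cells whose hubs spell $\omega(e)$.
The right-hand outer contact of each cell is joined to the left-hand outer contact of the next, and the two contacts at the ends of the row are joined to $z$.
Thus each contact has exactly one neighbour outside its switch, which we call its \emph{partner}.
Let $G$ be the graph built from these gadgets as in Section~\ref{sec:claiming}, with $|V(G)|$ odd.

\begin{lemma}
\label{lem:three-breaker}
If Attacker wins on $H$, then Breaker wins on $G$ with three colours.
\end{lemma}

\begin{lemma}
\label{lem:three-maker}
If Defender wins on $H$, then Maker wins on $G$ with three colours.
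\end{lemma}

We first explain how the gadget is meant to work.
Say that $z$ has colour $1$.
If the hub of a switch also has colour $1$, then Breaker can force Maker to put colour $1$ on one of its two contacts, although she chooses which.
The row has one more switch than it has edges between switches, so she cannot do this for all of them.
If some hub has another colour, however, then its cell needs no such move, and every other switch can use the contact pointing towards that cell.

Breaker may force these choices early, before Maker knows which hub of $e$ she will obtain.
The word $\omega(e)$ deals with this.
Maker directs her choices towards a block spelling $\omega(U)$, where $U$ is the set of hubs of $e$ still available.
Whichever hub $h$ Breaker takes next, she can retreat to a smaller block spelling $\omega(U\setminus\{h\})$.

\begin{proof}[Proof of Lemma~\ref{lem:three-breaker}]
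By Lemma~\ref{lem:attacker}, we may assume that Breaker is to move, and that there is an uncoloured gadget in which every label has colour $1$.

Consider an uncoloured square of this gadget whose link has colour $1$, and whose contact has a partner that is uncoloured or of colour $1$.
Suppose that Breaker gives $p$ colour $1$.
We claim that Maker loses unless she gives $g$ colour $1$.
The three interior vertices of the path $gumvs$ all see colour $1$.
If Maker gives colour $2$ or $3$ to a vertex of this path, then Breaker gives the other of these colours to a vertex two steps along the path, killing the vertex in between.
If she moves outside the square, then Breaker picks $d\in\{2,3\}$ not seen by $g$, and gives $m$ colour $5-d$.
He now threatens to win by playing $d$ at $g$ or at $s$.
These two vertices have disjoint closed neighbourhoods, so Maker cannot prevent both moves.

Breaker treats the switches from left to right.
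When he reaches a switch, it and all later switches are uncoloured, and the partner of its left-hand contact has colour $1$.
He gives the link colour $1$.
By the claim, Maker must reply in the left-hand square, since its contact cannot receive colour $1$.
Breaker then applies the claim to the right-hand square, forcing Maker to give its contact colour $1$, and proceeds to the next switch.
At the last switch this contact is adjacent to $z$, so Maker loses.
\end{proof}

To prove Lemma~\ref{lem:three-maker}, we divide the game into local games, one for each switch.
From now on $z$ has colour $1$.
In the course of play, Maker will \emph{award} each edge between two contacts to one of its ends. Awards are never changed.

A contact is \emph{guarded} if it and its partner are both uncoloured and their edge has not been awarded to it.
A contact is \emph{open} if it is uncoloured and not guarded, and its partner does not have colour $1$.
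Maker will never give colour $1$ to a guarded contact.
If Breaker does so, we \emph{charge} his move to the partner of that contact.
Every other move is charged to the vertex which it colours.

\begin{definition}
\label{def:tame}
Let $X$ be a subset of a switch whose hub is coloured and whose edges to other switches have been awarded.
We call $X$ \emph{tame} in a given position if Maker can keep every vertex of $X$ from dying, without giving colour $1$ to a guarded contact, under the following rules.
\begin{itemize}
\item An adversary makes arbitrary legal moves in $G$.
\item After each of his moves which is charged to a vertex of $X$, Maker may reply with one move in $X$.
\item At any other time, if $X$ has an odd number of uncoloured vertices, he may \emph{demand} that she make a move in $X$.
\end{itemize}
A move charged to $X$, or a demand, is an \emph{event} for $X$.
\end{definition}

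Maker can defend any family of disjoint tame sets simultaneously.
Indeed, each move is charged to at most one of them, and her own moves in one set are never charged to another.
Moreover, if their union has an odd number of uncoloured vertices, then so does one of the sets.
In particular, a disjoint union of tame subsets of a switch is tame.

Claims~\ref{claim:simple} to~\ref{claim:switch} concern a switch as in Definition~\ref{def:tame}.
Call a subset $X$ \emph{simple} if all its vertices are safe, except possibly for
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} one vertex which sees at most one colour, or
\item\label{S2} two adjacent uncoloured vertices of degree three, each with exactly one coloured neighbour, where these neighbours have the same colour.
\end{enumerate}
We further require that $X$ contains all uncoloured neighbours of the exceptional vertices, and that no exceptional vertex which sees colour $2$ or $3$ is adjacent to a guarded contact.

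\begin{claim}
\label{claim:simple}
Every simple set is tame.
\end{claim}

\begin{proof}
A guarded contact sees at most one colour, so it can be given a colour other than $1$.
Hence Maker can always meet a demand if $X$ has a safe uncoloured vertex. This deals with the case in which all vertices are safe.
In case \ref{S1}, the exceptional vertex sees at most one colour until the first event, and at most two just after it, at which point Maker colours it.

In case \ref{S2}, the exceptional vertices are the middle vertices of an uncoloured path $w_1w_2w_3w_4$, and both see a single colour $c$.
Maker ignores moves off this path. By parity she can also meet any demand off the path.
If an end of the path receives colour $c$, then we are in case \ref{S1}. This covers any move on the path which is not charged to $X$.
If $w_1$ receives a colour $d\neq c$, then she gives $w_3$ colour $d$.
If $w_2$ is coloured, then she gives $w_3$ its remaining legal colour.
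Moves at $w_4$ and $w_3$ are symmetric, and after each of these replies all vertices of $X$ are safe.
\end{proof}

A square is \emph{blank} if its $4$-cycle is uncoloured, and \emph{closed} if two opposite vertices of its cycle have the same colour.
All vertices of a closed square are safe.
When a cycle vertex of a blank square is coloured, Maker can usually \emph{copy} the move, closing the square by giving the same colour to the opposite vertex.
There are exactly two kinds of cycle move which cannot be copied.
\begin{itemize}
\item A \emph{direct challenge} gives $p$ the colour of the link.
\item A \emph{side challenge} with colour $d$ gives $d$ to one of $u,v$ when the port adjacent to the other has colour $d$. We always write $w$ for this other vertex.
\end{itemize}
If the link $a$ is uncoloured, then after a side challenge in a square $Q$ the set $Q\cup\{a\}$ is simple, with exceptional vertices $m$ and $w$.

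Let $Q$ be a blank square whose label has colour $\lambda$.
A colour $c$ is \emph{bad} for $Q$ in either of the following cases.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Neither port is coloured, $c=\lambda$, and either $\lambda\neq1$ or the contact is not open.
\item\label{B2} The terminal is coloured, the contact is coloured or guarded, and $c$ and the colours of the two ports are all different. Here a guarded contact is counted as having colour $1$.
\end{enumerate}
At most one colour is bad for $Q$.
Furthermore, only a move charged to a port of $Q$ can make a new colour bad.
To see this, note that giving colour $1$ to a guarded contact of $Q$ has been anticipated in \ref{B2}, and that an uncoloured partner of an open contact is guarded.

\begin{claim}
\label{claim:linked}
Let $Q$ be a blank square whose link has colour $c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Maker has a move in $Q$ which makes $Q$ tame.
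\item If $c$ is not bad for $Q$, then $Q$ is already tame.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), Maker gives colour $c$ to $u$ if $g$ does not have colour $c$, to $v$ if $g$ has colour $c$ but $s$ does not, and to $p$ if both ports have colour $c$.
Then $Q$ is simple, with exceptional vertex $v$, $u$, or $m$ respectively.

For (b), the hypothesis persists until the first event.
If this event is not a cycle move, then Maker uses (a). If it can be copied, then she copies it.
After a side challenge with colour $d$ she colours $w$, using colour $c$ if $d\neq c$, and then all vertices of $Q$ are safe.
It remains to consider a direct challenge.

Suppose first that some port has a colour $d\neq c$, and let $d'$ be the third colour.
As $c$ is not bad, the other port does not have colour $d'$, so Maker can give $d'$ to the neighbour of that other port on the cycle.
Two adjacent cycle vertices remain uncoloured. One can receive only $d$ and the other only $d'$, and they have no other uncoloured neighbours.
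Thus all vertices of $Q$ are safe.

Now suppose that every coloured port has colour $c$.
If $g$ has colour $c$, then $Q$ is already simple, since only $m$ and $v$ can be unsafe.
If $g$ is uncoloured and Maker is allowed to give it colour $c$, then she does so, with the same result.
Otherwise, either $c=1$ and $g$ is not open, or $c\neq1$ and the partner of $g$ has colour $c$.
If $s$ is uncoloured, then \ref{B1} shows that $c\neq\lambda$, and Maker gives $s$ colour $c$.
Now only $m$ and $u$ can be unsafe, and $g$ can be guarded only if $c=1$.
So $Q$ is again simple.
\end{proof}

\begin{claim}
\label{claim:half}
If $Q$ is a blank square whose link $a$ is uncoloured, then $Q\cup\{a\}$ is tame.
\end{claim}

\begin{proof}
Consider the first event.
If it colours $a$, then Maker uses Claim~\ref{claim:linked}(a).
A cycle move can either be copied or is a side challenge, which leaves a simple set.
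After any other event, at least two colours are legal at $a$. Maker plays one which is not bad, and Claim~\ref{claim:linked}(b) applies.
\end{proof}

The next claim is the reason for the parity condition in Definition~\ref{def:tame}: it covers positions in which Maker must wait for Breaker to move first.

\begin{claim}
\label{claim:waiting}
Let a switch have squares $Q,Q'$ and an uncoloured link $a$.
Suppose that the only move made on the cycle of $Q$ is a side challenge with colour $1$.
Suppose also that the label of $Q'$ has colour $1$, and that $Q'$ is uncoloured, except that its contact may have colour $1$.
Then the switch is tame.
\end{claim}

\begin{proof}
The hypotheses persist until the first event, and they imply that no colour other than $1$ is bad for $Q'$.
Let $m,w,p$ be the uncoloured cycle vertices of $Q$.
There are four possibilities for the event.

\emph{The link receives a colour $c$.}
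If $c=1$, then $Q$ is simple, and Maker applies Claim~\ref{claim:linked}(a) to $Q'$.
If $c\neq1$, then she gives $w$ colour $c$, making all of $Q$ safe, and $Q'$ is tame by Claim~\ref{claim:linked}(b).

\emph{One of $m,w,p$ is coloured.}
If it is $m$ or $w$, then Maker colours the other of the two.
If $p$ receives colour $d$, then she colours $m$, using $d$ if $d\neq1$.
All of $Q$ is now safe, and Claim~\ref{claim:half} applies to $Q'\cup\{a\}$.

\emph{A cycle vertex of $Q'$ is coloured.}
If Maker can copy the move, then she does so, and the rest of the switch, namely $Q\cup\{a\}$, is simple.
Otherwise the move is a side challenge with colour $1$. She gives $a$ colour $1$, and both squares are simple.

\emph{Any other event.}
If colour $1$ is not now bad for $Q'$, then Maker gives it to $a$. This makes $Q$ simple, and $Q'$ is tame by Claim~\ref{claim:linked}(b).
Suppose that $1$ is bad for $Q'$.
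At most one port of $Q'$ has colour $2$ or $3$, so \ref{B1} holds and $Q'$ is entirely uncoloured.
The hypotheses of the claim still hold, and Maker declines to move if she can.
If she faces a demand, note that $Q'\cup\{a,m,w,p\}$ consists of ten uncoloured vertices.
By parity, the port of $Q$ not adjacent to $w$ is uncoloured. She colours it, and the hypotheses hold once more.
\end{proof}

\begin{claim}
\label{claim:switch}
A switch with two blank squares and an uncoloured link is tame if
\begin{enumerate}[label=\textup{(\roman*)}]
\item no colour is bad for both squares, and
\item at most one of its four ports has colour $2$ or $3$, and the colour of such a port is not bad for the other square.
\end{enumerate}
\end{claim}

\begin{proof}
Again the hypotheses persist until the first event.
If this event colours the link, then by (i) Claim~\ref{claim:linked}(b) applies to one square, and Maker uses Claim~\ref{claim:linked}(a) in the other.
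If it is a move which can be copied, then she copies it and uses Claim~\ref{claim:half}.

Suppose that it is a side challenge with colour $d$ in a square $Q$, and let $Q'$ be the other square.
If $d$ is not bad for $Q'$, then Maker gives the link colour $d$, making $Q$ simple and $Q'$ tame.
If $d$ is bad for $Q'$, then (ii) shows that $d=1$ and that \ref{B1} holds for $Q'$. So Claim~\ref{claim:waiting} applies.

After any other event, both squares are still blank and each has at most one bad colour.
Maker gives the link a colour which is bad for neither, and Claim~\ref{claim:linked}(b) applies to both.
\end{proof}

We now consider the moment at which a hub is coloured.
Call a switch \emph{fresh} if its link and terminals are uncoloured, each of its contacts is uncoloured or has colour $1$, and each of its squares is blank or closed.
In the next claim, all edges from the switch to other switches are assumed to have been awarded once its hub is coloured.

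\begin{claim}
\label{claim:wake}
Let $S$ be a fresh switch whose hub $h$ is uncoloured.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $h$ receives colour $\lambda$. If $\lambda\neq1$, or if some contact of $S$ is open or coloured, then $S$ is tame.
\item Suppose that both ends of the inner edge at $S$ are uncoloured, and that Breaker gives colour $c$ to a vertex of $S$ by a move which is charged to $S$ and cannot be copied. If Maker gives $h$ a colour $\lambda\notin\{1,c\}$ and awards the inner edge to its end in $S$, then $S$ is tame.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), if a square is closed then we use Claims~\ref{claim:simple} and~\ref{claim:half}.
Otherwise, a colour can be bad for both squares only if $\lambda=1$ and neither contact is open or coloured. So Claim~\ref{claim:switch} applies.

For (b), consider the position after Maker's move.
The inner square has at most one coloured port, and its contact is open or coloured. So if it is blank, then it has no bad colour.
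If the outer square is blank, then only $\lambda$ can be bad for it, since in case \ref{B2} its ports are counted as having colours $c$ and $1$.
In particular, $c$ is bad for neither square.

If Breaker coloured the link, then Claim~\ref{claim:linked}(b) therefore applies to each blank square.
If he made a side challenge, then it had colour $1$ and was in the outer square. In this case we use Claim~\ref{claim:waiting} if the inner square is blank, and Claim~\ref{claim:simple} if it is closed.
Otherwise the link is uncoloured and each square is blank or closed. We use Claim~\ref{claim:switch} if both are blank, and Claims~\ref{claim:simple} and~\ref{claim:half} if not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three-maker}]
Maker begins by giving $z$ colour $1$.
In each gadget she keeps an interval of cells, the \emph{core}, which starts as the whole row and can only shrink.
An edge between consecutive cells is awarded as soon as the two cells are not both in the core. It goes to the cell further from the core.
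Maker maintains the following conditions whenever Breaker is to move.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Every switch whose hub is coloured is tame.
\item\label{I2} Every switch whose hub is uncoloured is fresh, and its inner contact is uncoloured.
\item\label{I3} In each copy of $F_e$, either the core is a single cell whose hub has colour $2$ or $3$, or it spells $\omega(U)$, where $U$ is the set of hubs of $e$ not coloured $1$. In the second case, all hubs in $U$ are uncoloured, as are both ends of every edge between two cells of the core.
\item\label{I4} If a cell outside the core has an uncoloured hub, then its outer contact facing the core is open or coloured.
\end{enumerate}
These conditions hold after her first move. She answers Breaker's moves as follows.
\begin{enumerate}[label=(R\arabic*)]
\item If he gives a hub colour $1$, she follows \ref{H1}.
\item If his move is charged to a switch whose hub is coloured, she follows her strategy for that tame switch.
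\item\label{R3} If his move has colour $c$ and is charged to a switch whose hub is uncoloured, she copies it if she can. Otherwise she gives the hub a colour outside $\{1,c\}$.
\item\label{R4} If no move has been prescribed, she gives colour $2$ to an uncoloured hub. If there is none, she colours the isolated vertex, or moves as if on demand in a switch with an odd number of uncoloured vertices.
\end{enumerate}
Since $|V(G)|$ is odd, an odd number of vertices are uncoloured at each of Maker's turns, so \ref{R4} always supplies a move.
The rules are consistent with \ref{H1}--\ref{H3}, so Lemma~\ref{lem:defender} applies.

It remains to say how the cores and awards are updated when a hub $h$ is coloured, and to check the conditions.

Suppose that $h$ receives colour $1$.
Each core containing a cell with hub $h$ spells some $\omega(U)$ with $h\in U$, and $U\neq\{h\}$ by Lemma~\ref{lem:defender}.
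Shrink it to an interval spelling $\omega(U\setminus\{h\})$.
Every cell with hub $h$ is now outside its core, and by \ref{I3} and \ref{I4} its outer contact facing the core is open or coloured.
Award its inner edge to the switch further from the core.
Each of its two switches then has an open or coloured contact, and is tame by Claim~\ref{claim:wake}(a).

Suppose that $h$ receives colour $2$ or $3$.
Shrink each core containing a cell with hub $h$ to one such cell. If $h$ was coloured under \ref{R3} and the cell charged with Breaker's move lies in its core, then choose that cell.
If $h$ was coloured under \ref{R3} and Breaker's move was made in the switch to which it was charged, then award the inner edge of that cell as in Claim~\ref{claim:wake}(b), which makes the switch tame.
Award the other inner edges of cells with hub $h$ arbitrarily.
All other switches with hub $h$ are fresh, and hence tame by Claim~\ref{claim:wake}(a).

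This establishes \ref{I1}.
If the hub of a cell stays uncoloured, then the only possible changes in that cell are that a square is closed by a copied move, or that a guarded outer contact receives colour $1$. So \ref{I2} is preserved.

Next, suppose that Breaker colours an end of an edge between two cells of a core.
Both ends were guarded. The move is charged to one of the two cells, and by \ref{R3} the core shrinks to that cell.
Either Breaker gave colour $1$ to the contact of the other cell, or he gave colour $2$ or $3$ to its partner. That contact is therefore coloured or open.
In every other case in which a cell leaves a core, it is awarded an edge facing the new core whose ends are both uncoloured.
Finally, an open contact stays open until it is coloured or its guarded partner receives colour $1$, and the latter move causes its hub to be coloured by \ref{R3}.
Hence \ref{I3} and \ref{I4} are preserved.

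No vertex of a tame switch dies, and no hub dies by Lemma~\ref{lem:defender}.
An unsafe vertex of a fresh switch sees at most one colour, so it cannot be killed by a single move.
Thus Maker wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The gadgets have constant size, so $G$ can be built in polynomial time.
By Lemmas~\ref{lem:three-breaker} and~\ref{lem:three-maker}, Maker wins with three colours if and only if Defender wins on $H$.
The paths $zsvmug$ through the two inner squares of a cell, together with its inner edge, form a cycle of length $11$.
So Maker cannot win with fewer than three colours, and both decision problems are PSPACE-hard by Theorem~\ref{thm:rw}.
The graph $G$ is triangle-free by construction. It is $2$-degenerate because deleting the ports, the links, and the vertices $p$, all of which have degree two, leaves a forest.
\end{proof}

\section{The game with four or more colours}
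\label{sec:four}

The \emph{crown} $C^n$ has vertices $x_1,\dotsc,x_n,y_1,\dotsc,y_n$ and edges $x_iy_j$ for all $i\neq j$.
We call $x_i$ and $y_i$ \emph{mates}, and use two properties of this graph.
If every vertex has the same colour as its mate, then $n$ colours are used.
On the other hand, if $x_i$ and $y_i$ have different colours $c$ and $d$, then no $y_j$ can ever have colour $c$, and no $x_j$ can ever have colour $d$.
In that case, every vertex of the crown with no neighbours outside it is safe.

We now define the gadget $F_e$ for this section, which depends on an integer $n\geq2$.
Let $T$ be the tree formed by a path $t_0t_1\dotsm t_{24}$ and paths $t_{2i}b_if_i$ for $1\leq i\leq12$, and let $T'$ be a copy of $T$ with primed vertices.
Attach both trees to $C^n$ by identifying $t_0$ with $x_1$ and $t_0'$ with $y_1$.
Corresponding vertices of $T$ and $T'$ are also called mates.
Join $z$ to $t_j$ and $t_j'$ for every odd $j$, and to every $f_i'$.
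Join each $f_i$ to one hub of $e$, using each of the six hubs twice.
Let $G_n$ be the graph built from these gadgets as in Section~\ref{sec:claiming}, with $|V(G_n)|$ even.

\begin{lemma}
\label{lem:gap-breaker}
If Attacker wins on $H$, then $\chrom(G_n)\geq n$.
\end{lemma}

\begin{lemma}
\label{lem:gap-maker}
If Defender wins on $H$, then Maker wins on $G_n$ with $k$ colours for every $k\geq4$.
\end{lemma}

The idea is that the gadget is symmetric when all hubs in $e$ have the colour of $z$, and Breaker can then mirror Maker's moves.
A single hub of another colour breaks the symmetry at a leaf of $T$, and Maker can carry this asymmetry along the tree to the crown.
The edges from $z$ to the two long paths stop Breaker from cancelling it at a branch vertex.

\begin{proof}[Proof of Lemma~\ref{lem:gap-breaker}]
Maker loses with one colour, so suppose that there are $k$ colours with $2\leq k<n$.
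Breaker reaches the position of Lemma~\ref{lem:attacker}; let $F$ be the uncoloured gadget.
All outside neighbours of $F$ have the same colour.
Exchanging mates is an automorphism of $F$ which preserves the set of vertices with an outside neighbour, and mates are non-adjacent.
So Breaker can answer every move of Maker in $F$ by giving the same colour to the mate.

At each of his other turns, $G_n$ has an odd number of uncoloured vertices and $F$ has an even number.
Hence there is an uncoloured vertex outside $F$. Either it is dead, or he colours it.
Since $k<n$, the crown of $F$ can never be completely coloured.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap-maker}]
Maker gives $z$ colour $1$ and obeys \ref{H1}--\ref{H3}.
Call a move of Breaker \emph{silent} if it is answered by \ref{H2}. Such a move colours some $f_i$, and there is at most one for each hub.
After every other move of Breaker in a gadget, Maker takes a \emph{turn} in that gadget, as described below.
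If she is left with no prescribed move, then she gives colour $2$ to a hub. If all hubs are coloured, she instead takes a turn in a gadget with an unsafe vertex.
Once all vertices are safe she plays arbitrarily.

Fix a gadget.
Between two of Maker's turns there, Breaker makes at most one non-silent move in it.
Its vertices outside the crown have degree at most three and so are safe. We say that Maker \emph{succeeds} if she makes the crown safe as well.

Give the vertices of the crown \emph{level} $0$, give $t_j,t_j'$ level $j$, and give $b_i,b_i'$ level $2i+1$.
A pair of mates is \emph{split} if one of them has a colour which the other does not have and can no longer receive.
If two uncoloured mates see different sets of colours, then Maker can split them, by giving one of them a colour seen only by the other.
We prove the following statements for $0\leq j\leq24$ by induction on $j$.
\begin{itemize}
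\item[$(P_j)$] If $t_j,t_j'$ are split and no other vertex of level at most $j$ is coloured, then Maker succeeds, even if Breaker moves next.
\item[$(Q_j)$] If no vertex of level at most $j$ is coloured, and $t_j,t_j'$ see different sets of colours at Maker's turn, then she succeeds.
\end{itemize}
By the remark above, $(P_j)$ implies $(Q_j)$.
For $(P_0)$, Maker colours the remaining member of the pair $x_1,y_1$ at her next turn, if this is still necessary. It sees at most two colours at that time, and afterwards the crown is safe.

Before the inductive step, consider a \emph{jump}: a move of Breaker at some level $\ell$, made when no vertex of level at most $\ell$ is coloured.
\begin{itemize}
\item If $\ell=0$, then Maker gives the mate of his vertex a different colour. Only $x_1$ and $y_1$ can now be unsafe. Each sees at most two colours, and they are non-adjacent with no common neighbour. Maker colours them in her next two turns, starting with one next to which Breaker has just played, if there is one. So she succeeds.
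\item If $\ell\geq1$ and Breaker colours $t_\ell$ or $t_\ell'$, then its mate sees at most two colours. Maker gives the mate a different colour and uses $(P_\ell)$.
\item If Breaker colours $b_i$ or $b_i'$, then exactly one of $t_{2i},t_{2i}'$ sees a colour, and Maker uses $(Q_{\ell-1})$.
\end{itemize}
In proving $(P_j)$ for $j\geq1$, we may therefore assume that Breaker does not play below level $j$.

Suppose that $j=1$ or $j$ is even.
Maker first colours the remaining member of the pair $t_j,t_j'$, if necessary, so that they have colours $c\neq d$.
Then $t_{j-1}$ and $t_{j-1}'$ see $\{c\}$ and $\{d\}$ if $j=1$, and see $\{1,c\}$ and $\{1,d\}$ if $j$ is even. Thus $(Q_{j-1})$ applies.

Suppose that $j=2i+1\geq3$, and say that $t_j$ has a colour $c$ which $t_j'$ cannot have; the other case is symmetric.
At Maker's turn, $t_{2i}$ and $t_{2i}'$ see different sets of colours, unless Breaker has just given $b_i'$ colour $c$ and $t_j'$ is uncoloured.
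In this exceptional case, note that $c\neq1$ and that $b_i$ sees at most one colour. So Maker can give $b_i$ a colour from $\{1,c\}$.
Now $t_{2i}$ sees only colours from $\{1,c\}$, whereas $t_j'$ can receive neither of them.
Maker colours $t_j'$ if Breaker does not, and then $(Q_{j-1})$ applies.
This completes the induction.

It remains to describe Maker's turns while no vertex with a level has been coloured. A jump is answered as above.

Suppose that some pair $b_i,b_i'$ sees different sets of colours.
Maker splits it, say by giving $b_i'$ the colour $c$ seen by $b_i$.
We may assume that Breaker does not play at level $2i$ or below, since that would be a jump.
At her next turn $(Q_{2i})$ applies, unless Breaker has given $t_{2i+1}$ colour $c$.
In that case $c\neq1$, and Maker gives $b_i$ colour $1$.
Now $t_{2i}$ sees colour $1$, while $t_{2i+1}'$ cannot receive it, so $(Q_{2i})$ applies at her following turn.

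Finally, suppose that $b_i$ and $b_i'$ see the same colours for every $i$.
If some hub is uncoloured, then Maker makes no move in the gadget.
Otherwise, by Lemma~\ref{lem:defender}, some hub of $e$ has a colour other than $1$.
One of its two neighbours $f_i$ in the gadget was not coloured by a silent move.
Both $f_i$ and $f_i'$ are uncoloured, since the first move at either would have led Maker to split a pair.
She gives $f_i$ colour $1$.
As $f_i'$ is adjacent to $z$, at her next turn either Breaker has made a jump, or $b_i$ and $b_i'$ see different sets of colours.

Thus Maker succeeds in every gadget. No hub dies, by Lemma~\ref{lem:defender}, and so she wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Each gadget has $2n+96$ vertices, so $N=|V(G_n)|\leq Mn$ for some integer $M\geq2$ which is polynomial in the size of $H$ and independent of $n$.
Take $n=M^{\lceil1/\varepsilon\rceil}$.
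Then $G_n$ can be built in polynomial time, and
\[
N^{1-\varepsilon}\leq n^{(1+\varepsilon)(1-\varepsilon)}\leq n.
\]
Hardness follows from Theorem~\ref{thm:rw} and Lemmas~\ref{lem:gap-breaker} and~\ref{lem:gap-maker}.
Each gadget is bipartite with all the $f_i$ on one side, so $G_n-z$ is bipartite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The case $k=3$ is Theorem~\ref{thm:three}.
For $k\geq4$, apply Lemmas~\ref{lem:gap-breaker} and~\ref{lem:gap-maker} with $n=k+1$.
The case $k=1$ is trivial, so let $k=2$. We may assume that $G$ is bipartite.

Call a component \emph{settled} if it has a coloured vertex, and none of its vertices is dead or can be killed in one move.
In a settled component, if an uncoloured vertex sees one colour, then all its uncoloured neighbours see the other. By connectivity, all its vertices are therefore safe.
Maker can settle a star (including a single vertex) by colouring its centre, even if Breaker has just coloured a leaf.
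In any other component, every vertex has a vertex at distance two. So Maker loses if she moves there first, and if Breaker moves there first then she must settle the component at once.

We can check in polynomial time whether she has such a reply to each first move of Breaker. If not, then Breaker wins.
If so, then Maker loses only if, at one of her turns, the uncoloured vertices form a nonempty union $Y$ of non-star components.
This requires $|V(G)\setminus Y|$ to be even.
Conversely, if there is such a union $Y$ with $|V(G)\setminus Y|$ even, then Breaker wins by playing outside $Y$ until Maker enters it.
The existence of $Y$ can be read off from the parities of the orders of the components.
\end{proof}

\section{The game Grundy number and the connected game chromatic number}
\label{sec:variants}

In the previous section, Maker broke the symmetry of a crown by playing in a tree attached to it.
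Two pendant leaves already allow her to do this in the ordinary game. We now show that the greedy rule and the connectivity rule can each make these leaves useless to her.

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
We may assume that $n\geq2$.
A \emph{half} consists of the crown $C^n$, two leaves attached to $y_1$, an \emph{apex} adjacent to every vertex of the crown, and one further vertex adjacent to the apex.
Let $G$ consist of two halves and an edge between their further vertices.
This graph is connected and has even order.

In the greedy game, Breaker answers Maker's first move by colouring the apex of the other half, which receives colour $1$.
Let $K$ be the crown of that half.
The leaves attached to $K$ will receive colour $1$ whenever they are played, so every vertex of $K$ sees exactly the colour $1$ outside $K$.
Breaker answers each move in $K$ by playing its mate, which receives the same colour.
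He answers each move outside $K$ with another move outside $K$; by parity he can do so unless he has already won.
Completing $K$ then requires $n$ colours other than $1$, and so $\grundy(G)>n$.

In the connected game, let $K$ again be the crown of the half which Maker's first move avoids, and let $L$ be its pair of leaves.
The graph $G-(K\cup L)$ is connected and has even order, so Breaker can answer each move there with another move there, unless he has already won.
No vertex of $K$ can be played before its apex is coloured, and afterwards the connectivity rule permits all of them.
No vertex of $L$ can be played before $y_1$ is coloured.
Hence Breaker can answer each move in $K$ by giving the same colour to the mate, and a move in $L$ by colouring the other leaf.
As before, $\connd(G)>n$.

Now consider the ordinary game with eight colours.
Maker runs the following procedure in each half. She continues it whenever Breaker has just played in that half, and also when she has no other move to make.
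While the crown is uncoloured, she makes the first available move from this list.
\begin{enumerate}[label=(\roman*)]
\item Give $x_1$ a colour which appears on a leaf.
\item Colour the apex.
\item Give a leaf a colour different from that of the apex.
\end{enumerate}
One of these is available unless both leaves have the colour of the apex.
That would require Breaker to have coloured both leaves, but after the first of these moves Maker would have used (i) or (iii).

Once the first vertex of the crown has been coloured, Maker ensures that its mate gets a different colour.
If Breaker coloured the first vertex, she does so immediately.
If she used (i), then $y_1$ cannot receive the colour of $x_1$, and she colours $y_1$ next unless Breaker does.
She finishes by colouring the apex and $y_1$, where these are still uncoloured.
The apex can have neither of the two colours on the pair of mates, so every vertex of the half is now safe.

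The procedure takes at most four of Maker's moves.
Hence at most seven vertices of the half are coloured before her last move. So no vertex dies in the meantime, and she always has an unused colour when she needs one.
Therefore $\chrom(G)\leq8$.
\end{proof}

\section{Future work and open problems}
\label{sec:future}

By Corollary~\ref{cor:dichotomy}, graphs with $\chrom(G)\leq2$ can be recognised in polynomial time, while Theorem~\ref{thm:gap} gives a nearly maximal hardness gap starting from four colours.
Only one value lies in between.
Our proof of Lemma~\ref{lem:gap-maker} needs the fourth colour, both at the branch vertices of the trees and where the trees meet the crown.

\begin{question}
Is it PSPACE-hard, for every fixed $\ell$, to distinguish graphs with $\chrom(G)\leq3$ from graphs with $\chrom(G)\geq\ell$?
\end{question}

Both of our reductions use a vertex $z$ of large degree to make one colour special throughout the graph, and neither produces planar graphs.
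The complexity of Brams's original game on maps is therefore not determined by our results.

\begin{question}
Is there a $k$ for which the vertex colouring game with $k$ colours is PSPACE-complete on planar graphs, or on graphs of bounded maximum degree?
\end{question}

Finally, every forest has game chromatic number at most four \cite{faigle}, so computing the parameter for forests comes down to the game with three colours.
This problem is discussed by Dunn, Larsen, Lindke, Retter, and Toci \cite{dunn}.
Theorem~\ref{thm:three} shows that the three-colour game is hard on $2$-degenerate graphs, but Maker's copying strategy relies on $4$-cycles, and we do not know whether they can be avoided.

\end{document}
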